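\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{On the largest Casimir repulsion between parity-breaking mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how much Casimir repulsion can be produced by
mirrors which break parity and time reversal, but have no paramagnetic
response. For two such mirrors, of any shape, the interaction energy is at
most $1/8$ of the magnitude of the energy of perfect conductors occupying the
same regions. Across a plane gap, the repulsive pressure is less than
$0.1227$ times Casimir's value for any pattern on the mirrors, and less than
$0.11753$ times that value if they are homogeneous. For causal zero-width
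mirrors we find the exact maximum, $\simeq 0.11723$, which is reached by two
equal, pure Chern-Simons terms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Neutral bodies distort the vacuum fluctuations of the electromagnetic
field, and as a consequence they exert Casimir forces on each other. Two
perfectly conducting planes at a distance $a$ attract. The magnitudes of
their energy per unit area and of their pressure,
\begin{equation}
{\mathcal E}_0=\frac{\pi^2}{720\,a^3}\;,\qquad
{\mathcal P}_0=\frac{\pi^2}{240\,a^4}\;,
\end{equation}
set the scale of the effect. The sign can be reversed by a large magnetic
permeability: a perfect conductor and a perfectly permeable plate repel with a
pressure $\frac78{\mathcal P}_0$~\cite{Boyer}. It can also be reversed
without any permeability, by a Hall response, which breaks time reversal and
parity in the $2+1$ dimensional sense. Our aim is to find how far this
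second mechanism can go.

Fosco and Remaggi~\cite{FR} obtained the energy of two flat, zero-width
mirrors with Lorentz-invariant actions, containing arbitrary parity-even and
parity-odd kernels. With a particular even kernel they recovered the
Chern-Simons (C-S) boundary conditions of~\cite{BV}, which allow for the full
$\frac78{\mathcal P}_0$. With pure C-S terms they found a repulsion which is
not monotonic in the C-S coefficient. The latter model had been solved by
Markov and Pis'mak~\cite{MP}, who located its maximum. These results leave
open whether dispersion, anisotropy, thickness or patterning could produce a
much larger repulsion.

Many particular systems have been examined, among them quantum Hall layers and
Chern insulators~\cite{TM,RLG}, Weyl semimetals~\cite{WAG}, and C-S layers
with substrates or longitudinal conductivities~\cite{Mar,FKV}. General limits
are scarcer. Passivity restricts the force between homogeneous
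mirrors~\cite{LJR}, and the repulsion is at most
$\frac78{\mathcal P}_0$ for magnetodielectric multilayers~\cite{HJ} and for
perfect electromagnetic conductors~\cite{RBB}. The theorems on attraction and
instability of~\cite{KK,RKE} assume reciprocity; see~\cite{GGKK} for what
changes without it. Bounds independent of the shape have been derived from
power conservation for the force and torque on a dipole~\cite{Ven,Str}.
Recently, Grushin~\cite{Gru} bounded the repulsion between Chern insulators in
terms of their quantum geometry, at long distances and to leading order in the
conductivities.

Here we obtain three results, with no expansion in the coupling or in the
distance. They hold for non-magnetic mirrors, in the sense
of~(\ref{eq:hyp}) below. Positive pressures are repulsive.
\begin{enumerate}
\item[(A)] For any shapes, $E\le\frac18|E_c|$, where $E$ is the interaction
energy and $E_c$ that of perfect conductors occupying the same regions.
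Across a plane gap, ${\mathcal E}<0.11740\,{\mathcal E}_0$.
\item[(B)] Across a plane gap, ${\mathcal P}<0.1227\,{\mathcal P}_0$ for
mirrors of any thickness and pattern. If they are homogeneous along the plane,
${\mathcal P}<0.11753\,{\mathcal P}_0$.
\item[(C)] Among causal zero-width mirrors, defined in
Sect.~\ref{sec:causal}, the maximum of both ${\mathcal P}/{\mathcal P}_0$ and
${\mathcal E}/{\mathcal E}_0$ is $\simeq0.11723$. It is attained by equal,
pure C-S terms.
\end{enumerate}
Thus the constant $7/8$ is replaced by one about seven times smaller. The
example in (C) shows that the two constants in (B) are within $5\%$ and
$0.3\%$ of the best possible ones.

In Sect.~\ref{sec:sys} we define the system. Statements (A), (B) and (C) are
derived in Sects.~\ref{sec:energy}, \ref{sec:pressure} and~\ref{sec:causal},
respectively. Particular cases are discussed in Sect.~\ref{sec:results}, and
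Sect.~\ref{sec:conc} contains our conclusions. Some elementary estimates are
collected in an Appendix.

\section{The system}\label{sec:sys}

We work at zero temperature, in Heaviside units with $\hbar=c=1$. The
Euclidean action is
\begin{equation}
{\mathcal S}(A)=\frac14\int d^4x\,F_{\mu\nu}F_{\mu\nu}
+{\mathcal S}^{(L)}(A)+{\mathcal S}^{(R)}(A)\;.
\end{equation}
The last two terms are quadratic, gauge invariant, and invariant under time
translations. They involve only the field in two closed regions, $\Omega_L$
and $\Omega_R$, which are a positive distance apart. We call the mirrors
\emph{non-magnetic} when
\begin{equation}\label{eq:hyp}
\re{\mathcal S}^{(L,R)}(A)\;\ge\;0\qquad\text{for every real }A\;.
\end{equation}

This holds for any passive medium described by a permittivity or a
conductivity tensor, because the symmetric parts of $\varepsilon(i\xi)-1$ and
$\sigma(i\xi)$ are non-negative for $\xi>0$. Hall terms, C-S terms and
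$\theta$ terms of any profile are imaginary in Euclidean space, so they are
not restricted at all. Diamagnets and perfect conductors are included. What
is excluded is a permeability $\mu(i\xi)>1$. In the model of~\cite{FR},
\begin{equation}\label{eq:FR}
{\mathcal S}^{(L)}=\int d^4x\,\delta(x_3)\Big[\frac14F_{\alpha\beta}\,f_e\,
F_{\alpha\beta}+\frac i2\,\varepsilon_{\alpha\beta\gamma}A_\alpha\, f_o\,
\partial_\beta A_\gamma\Big]\;,
\end{equation}
where $\alpha,\beta,\gamma=0,1,2$ and $f_{e,o}$ are real functions of
$-\partial_\alpha\partial_\alpha$, condition (\ref{eq:hyp}) means $f_e\ge0$.

We Fourier transform in time, and use the gauge $A_0=0$ at each frequency
$\xi\neq0$. The free action defines a Hilbert space with norm
\begin{equation}
\|{\mathbf A}\|^2=\int d^3x\,\big(\xi^2|{\mathbf A}|^2
+|\nabla\times{\mathbf A}|^2\big)\;,
\end{equation}
in which the full action has the kernel $1+V_L+V_R$. For an operator $X$ we
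write $\re X=(X+X^\dagger)/2$ and $\im X=(X-X^\dagger)/2i$. Then
(\ref{eq:hyp}) reads $\re V_{L,R}\ge0$.

The scattering operator of a mirror is $t=V(1+V)^{-1}$. It satisfies
\begin{equation}
\re t-t^\dagger t=(1+V^\dagger)^{-1}\,(\re V)\,(1+V)^{-1}\;\ge\;0\;,
\end{equation}
which is the usual power conservation constraint~\cite{Ven,Str}, at
imaginary frequency. We shall use it in three equivalent forms:
\begin{equation}\label{eq:disc}
t^\dagger t\le\re t\quad\Longleftrightarrow\quad\|2t-1\|\le1
\quad\Longleftrightarrow\quad t\,t^\dagger\le\re t\;.
\end{equation}
In particular, $\|t\|\le1$. Condition (\ref{eq:disc}) is preserved by
compression to a subspace and by weak limits. It therefore also covers
unbounded kernels and perfect conductors, regarded as limits of bounded ones.

Finally, let ${\mathcal H}_L$ be the orthogonal complement of the fields which
vanish near $\Omega_L$, and let $\Pi_L$ be the orthogonal projector onto it.
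Since the mirror only sees the field in $\Omega_L$, we have
$t_L=\Pi_Lt_L\Pi_L$. A perfect conductor occupying $\Omega_L$ has $t_L=\Pi_L$.
The same applies to $R$.

\section{The interaction energy}\label{sec:energy}

We have $1+V_L+V_R=(1+V_L)(1-t_Lt_R)(1+V_R)$. After subtracting the two
self-energies, the Gaussian integral gives the known
formula~\cite{KK,GGKK}
\begin{equation}
E=\frac12\int_{-\infty}^{\infty}\frac{d\xi}{2\pi}\,\log|\det(1-t_Lt_R)|\;.
\end{equation}
The determinant is real for physical media, and the modulus is inserted for
convenience.

To separate the geometry from the materials, we use the singular value
decomposition $\Pi_L\Pi_R=\sum_ju_j|\psi^L_j\rangle\langle\psi^R_j|$, with
$0<u_j<1$. Let $U={\rm diag}(u_j)$, and let $r_L$ and $r_R$ be the matrices of
$t_L$ and $t_R$ between the vectors $\psi^L_j$ and $\psi^R_j$, respectively.
Both obey (\ref{eq:disc}), and
\begin{equation}\label{eq:E}
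E=\frac12\int\frac{d\xi}{2\pi}\log|\det(1-Ur_LUr_R)|\;,\qquad
E_c=\frac12\int\frac{d\xi}{2\pi}\sum_j\log(1-u_j^2)\;.
\end{equation}
When $E_c$ is finite, $\sum_ju_j^2<\infty$, and the determinant is the limit
of its truncations to $N$ modes. It is thus enough to consider $N\times N$
matrices.

Let us write $r_R=(1+S)/2$, with $\|S\|\le1$. We factorize
$1-Ur_LUr_R=XY$ into an $N\times2N$ and a $2N\times N$ matrix,
\begin{equation}
X=\Big(\,1-\tfrac12Ur_LU\;,\;-\tfrac12Ur_L(4-U^2)^{1/2}\Big)\;,\qquad
Y=\begin{pmatrix}1\\ Q^{1/2}S\end{pmatrix}\;,
\end{equation}
where $Q=U^2(4-U^2)^{-1}$. The Cauchy-Binet formula and the Cauchy-Schwarz
inequality imply $|\det XY|^2\le\det(XX^\dagger)\det(Y^\dagger Y)$. The
factors have been chosen so that
\begin{align}
XX^\dagger&=1-U\big(\re r_L-r_Lr_L^\dagger\big)U\;\le\;1\;,\nonumber\\
\det(Y^\dagger Y)&=\det\big(1+Q^{1/2}SS^\dagger Q^{1/2}\big)\;\le\;\det(1+Q)\;.
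\end{align}
Therefore
\begin{equation}\label{eq:det}
|\det(1-Ur_LUr_R)|^2\;\le\;\prod_j\frac1{1-u_j^2/4}\;.
\end{equation}
Equality holds when $r_L=r_R$ is diagonal, with entries such that
$|r_j|^2=\re r_j=1/(4-u_j^2)$. By convexity,
$-\log(1-u^2/4)\le-\frac14\log(1-u^2)$, and we conclude that
\begin{equation}\label{eq:A}
\boxed{\;E\;\le\;-\frac14\int\frac{d\xi}{2\pi}\sum_j
\log\Big(1-\frac{u_j^2}4\Big)\;\le\;\frac18\,|E_c|\;.}
\end{equation}

Consider now a plane gap, $\Omega_L=\{x_3\le0\}$ and $\Omega_R=\{x_3\ge a\}$.
The mirrors may have any structure inside these half-spaces. We impose
periodic conditions along the plane, and let the area tend to infinity at the
end. Modes are labelled by a lateral momentum ${\mathbf p}$ and a
polarization, TE or TM. We set $k=(\xi,{\mathbf p})$ and $\kappa=|k|$.

Take for $\psi^L_j$ the normalized field produced by a tangential current on
$x_3=0$ in the mode $j$, and for $\psi^R_j$ its translate to $x_3=a$. The
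product $\langle\psi^L_j|{\mathbf A}\rangle$ is proportional to the $j$-th
tangential component of ${\mathbf A}$ at $x_3=0$. The tangential part of
$\psi^L_j$ varies as $e^{-\kappa_j|x_3|}$, with no mixing of modes. Hence both
families are orthonormal, and
$\langle\psi^L_i|\psi^R_j\rangle=e^{-\kappa_ja}\delta_{ij}$. A field in
${\mathcal H}_L$ orthogonal to every $\psi^L_j$ solves the free equations in
$x_3>0$ with zero tangential data. It then vanishes there, and is orthogonal to
${\mathcal H}_R$. The same is true with $L$ and $R$ exchanged, so these are
the singular vectors, and
\begin{equation}\label{eq:u}
u_j=e^{-\kappa_ja}\;.
\end{equation}
Up to a sign, $r_L$ and $r_R$ are the reflection matrices, diffraction
included. They do not change when a mirror is displaced rigidly along $x_3$.
Inserting (\ref{eq:u}) in (\ref{eq:A}), the energy per unit area obeys
\begin{equation}\label{eq:Aplane}
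{\mathcal E}\;\le\;-\frac12\int\frac{d^3k}{(2\pi)^3}
\log\Big(1-\frac{e^{-2\kappa a}}4\Big)
=\frac{\Li_4(1/4)}{2\,\zeta(4)}\,{\mathcal E}_0\;<\;0.11740\,{\mathcal E}_0\;.
\end{equation}

\section{The pressure}\label{sec:pressure}

An inequality for the energy cannot be differentiated, so the pressure
requires a separate argument. The contribution of one frequency to the force is
$F=-\partial_a\log|\det(1-Ur_LUr_R)|$. Since $u_j$ and $\kappa_ju_j$ are
summable, we may again truncate to finitely many modes.

We double the mode space by adding the label $L$ or $R$, on which Pauli
matrices act, and define
\begin{equation}
{\mathcal R}={\rm diag}(r_L,r_R)\;,\quad{\mathcal U}=\sigma_1U\;,\quad
B=(1+{\mathcal U}{\mathcal R})^{-1}\;,\quad{\mathcal T}={\mathcal R}B\;.
\end{equation}
It is convenient to diagonalize $\sigma_1$. An index $i$ then stands for a mode
and a sign $s_i=\pm1$, and $\bar\imath$ denotes the same mode with the
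opposite sign. The matrix $\sigma_3$ exchanges $i$ and $\bar\imath$. Since
$\det(1-Ur_LUr_R)=\det(1+{\mathcal U}{\mathcal R})$,
\begin{equation}\label{eq:F}
F=\re\sum_is_i\,\kappa_iu_i\,{\mathcal T}_{ii}\;.
\end{equation}

We need two properties of ${\mathcal T}$. The first one is passivity:
\begin{equation}
\re{\mathcal T}=B^\dagger\big(\re{\mathcal R}
+{\mathcal R}^\dagger{\mathcal U}{\mathcal R}\big)B\;\ge\;
{\mathcal T}^\dagger(1+{\mathcal U}){\mathcal T}\;.
\end{equation}
In other words, the matrix
$\tau_{ij}=\sqrt{\gamma_i\gamma_j}\,{\mathcal T}_{ij}$, with
$\gamma_i=1+s_iu_i$, satisfies (\ref{eq:disc}). Taking the diagonal elements
of the first and last forms of that condition, we get, for any weights
$\mu_i\ge0$,
\begin{equation}\label{eq:rows}
\sum_{i\ne j}(\mu_i+\mu_j)|\tau_{ij}|^2\;\le\;
2\sum_i\mu_i\big(\re\tau_{ii}-|\tau_{ii}|^2\big)\;.
\end{equation}

The second property expresses that the mirrors are coupled only through the
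gap. The matrix $\sigma_3$ commutes with ${\mathcal R}$ and anticommutes with
${\mathcal U}$. Thus
${\mathcal T}'\equiv\sigma_3{\mathcal T}\sigma_3
={\mathcal R}(1-{\mathcal U}{\mathcal R})^{-1}$, and
${\mathcal T}'-{\mathcal T}=2\,{\mathcal T}{\mathcal U}{\mathcal T}'$. For any
$\eta_i=\eta_{\bar\imath}$, the diagonal of this identity gives
\begin{equation}\label{eq:id}
\sum_is_i\eta_i{\mathcal T}_{ii}=-\sum_{i,j}s_is_j\,\eta_iu_j\,
{\mathcal T}_{ij}{\mathcal T}_{\bar\jmath\bar\imath}\;.
\end{equation}
For each mode, let
\begin{equation}
w=\sqrt{1-u^2}\;,\qquad q=\kappa u\;,\qquad b=u/w\;.
\end{equation}
We use (\ref{eq:id}) with $\eta=qw$ to rewrite part of (\ref{eq:F}). Noting
that $\gamma_i\gamma_{\bar\imath}=w_i^2$, and symmetrizing under
$(i,j)\to(\bar\jmath,\bar\imath)$, we find
\begin{equation}\label{eq:F2}
F=\re\sum_is_iq_i(1-w_i){\mathcal T}_{ii}
-\re\sum_{i,j}s_is_jh_{ij}\,\tau_{ij}\tau_{\bar\jmath\bar\imath}\;,\qquad
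h_{ij}=\frac{q_ib_j+q_jb_i}2\;.
\end{equation}

The terms with $i\neq j$ can now be eliminated. Let $\hat q\ge q$ be equal to
$q$ for $\kappa a\ge1$, and to the maximum of $q$, namely $e^{-1}/a$, for
$\kappa a<1$. We choose the weights
\begin{equation}\label{eq:mu}
\mu_i=\frac{\kappa_iu_i^2}{2\gamma_i}+\delta_i\;,\qquad
\delta=\frac{(\hat q-q)\,b}2\;.
\end{equation}
They satisfy
$\sqrt{\mu_i\mu_{\bar\imath}}\ge q_ib_i/2+\delta_i=\hat q_ib_i/2$. Both
$\hat q$ and $b$ are non-increasing functions of $\kappa$, so that
\begin{equation}\label{eq:mono}
\sqrt{(\mu_i+\mu_j)(\mu_{\bar\imath}+\mu_{\bar\jmath})}\;\ge\;
\frac{\hat q_ib_i+\hat q_jb_j}2\;\ge\;\frac{\hat q_ib_j+\hat q_jb_i}2
\;\ge\;h_{ij}\;.
\end{equation}
It follows that
\begin{equation}
h_{ij}|\tau_{ij}\tau_{\bar\jmath\bar\imath}|\le
\tfrac12(\mu_i+\mu_j)|\tau_{ij}|^2
+\tfrac12(\mu_{\bar\imath}+\mu_{\bar\jmath})|\tau_{\bar\jmath\bar\imath}|^2\;.
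\end{equation}
Summing over $i\ne j$, we see that the off-diagonal part of (\ref{eq:F2}) is
bounded by the right hand side of (\ref{eq:rows}).

What remains is a sum over modes. Denote by $X_\pm$ and $\tau_\pm$ the
diagonal elements of ${\mathcal T}$ and $\tau$ for the two signs of a given
mode. Its contribution is at most
\begin{align}
&\kappa u(1-w)\re(X_+-X_-)-2\kappa u^2w\re(X_+X_-)\nonumber\\
&\quad+\kappa u^2\sum_\pm\big[\re X_\pm-(1\pm u)|X_\pm|^2\big]
+2\delta\sum_\pm\big(\re\tau_\pm-|\tau_\pm|^2\big)\;.
\end{align}
The last term does not exceed $\delta$. With
$Z=\sqrt{1+u}\,X_++\sqrt{1-u}\,X_-^*$, the other three add up to
\begin{equation}
\kappa\Big[u\big(\sqrt{1+u}-\sqrt{1-u}\big)\re Z-u^2|Z|^2\Big]\;\le\;
\frac\kappa4\big(\sqrt{1+u}-\sqrt{1-u}\big)^2=\frac\kappa2(1-w)\;.
\end{equation}
We have thus shown that $F\le\sum_{\rm modes}[\kappa(1-w)/2+\delta]$. For the
mean pressure, ${\mathcal P}=-\partial_a{\mathcal E}$, this gives
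\begin{equation}\label{eq:B}
\boxed{\;{\mathcal P}\;\le\;\int\frac{d^3k}{(2\pi)^3}
\Big[\frac\kappa2\Big(1-\sqrt{1-e^{-2\kappa a}}\Big)+\delta\Big]
\;<\;0.1227\,{\mathcal P}_0\;.}
\end{equation}
The integral is estimated in the Appendix.

If the mirrors are invariant under translations along the plane, then
$\tau_{ij}=0$ unless $\kappa_i=\kappa_j$. For such pairs, (\ref{eq:mono})
already holds with $\hat q=q$, and $\delta$ may be dropped:
\begin{equation}\label{eq:Bhom}
{\mathcal P}\;\le\;\int\frac{d^3k}{(2\pi)^3}\,
\frac\kappa2\Big(1-\sqrt{1-e^{-2\kappa a}}\Big)\;<\;0.11753\,{\mathcal P}_0\;.
\end{equation}

\section{Causal zero-width mirrors}\label{sec:causal}

So far each frequency has been treated on its own. Causality relates different
frequencies, and for zero-width mirrors it leads to the exact maximum.

For a homogeneous sheet, $r=v(1+v)^{-1}$, where $v$ is a $2\times2$ matrix in
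the TE/TM basis. The free propagator on the sheet is
${\rm diag}(1,\kappa^2/\xi^2)/2\kappa$. A surface conductivity $\sigma$
therefore gives, for $\xi>0$,
\begin{equation}\label{eq:v}
v=\tfrac12D^{1/2}\,\sigma\,D^{1/2}\;,\qquad
D={\rm diag}(\xi/\kappa,\;\kappa/\xi)\;.
\end{equation}
We call the sheet \emph{causal} if, for each fixed direction of $k$, the
function $v(\kappa)$ extends holomorphically to $\re\kappa>0$, with
$\re v\ge0$. This class contains the following mirrors.
\begin{itemize}
\item Every sheet with a local, passive conductivity tensor, which may be
dispersive and anisotropic. Indeed, $\sigma(i\xi)$ has the stated property as
a function of $\xi$, and $D$ depends only on the direction of $k$.
\item The model (\ref{eq:FR}), when its kernels have a K\"all\'en-Lehmann
representation with non-negative weights $\rho_\pm$ for the two spins:
\begin{equation}
f_e=\int\frac{d\rho_++d\rho_-}{\kappa^2+m^2}\;,\qquad
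f_o=\theta+\int\frac{m\,(d\rho_+-d\rho_-)}{\kappa^2+m^2}\;.
\end{equation}
Here $v=(\kappa f_e+f_o\,\epsilon)/2$, where $\epsilon$ is the antisymmetric
unit matrix. Its eigenvalues are imaginary constants plus positive
superpositions of $1/(\kappa\pm im)$.
\item The same matter with a Fermi velocity different from $1$. At fixed
direction, this only rescales $\kappa$ and subjects $v$ to a constant real
congruence.
\end{itemize}

Let $M=r_Lr_R$. We expand ${\mathcal E}$ and ${\mathcal P}$ in powers of $M$,
which is allowed because $\|M\|\le1$, and rescale $\kappa\to\kappa/n$ in the
$n$-th term:
\begin{equation}\label{eq:Phi}
{\mathcal E}=\frac12\int\frac{d^3k}{(2\pi)^3}e^{-2\kappa a}\,\Phi\;,\quad
{\mathcal P}=\int\frac{d^3k}{(2\pi)^3}\kappa\, e^{-2\kappa a}\,\Phi\;,\quad
\Phi=-\re\sum_{n\ge1}\frac{\Tr M(\kappa/n)^n}{n^4}\;.
\end{equation}
The direction of $k$ is left implicit. Perfect conductors have
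$\Phi=-2\zeta(4)$.

For two equal C-S terms, $v=\theta\epsilon/2$, the eigenvalues of $r$ are $z$
and $z^*$, with $|z|^2=\re z=c\equiv\theta^2/(4+\theta^2)$. Then
$\Phi=2\phi(c)$, where
\begin{equation}\label{eq:phi}
\phi(c)=-\re\Li_4(z^2)\;,\qquad z=c+i\sqrt{c-c^2}\;.
\end{equation}
This is the result of~\cite{MP,FR}. We show in the Appendix that $\phi$ has a
unique maximum $\phi_*$, at a point $c_*$ between $1/4$ and $1/3$. We shall now
prove that $\Phi\le2\phi_*$ for every causal pair, at every $k$. The idea is
that a causal mirror can be dispersive only if its defect
\begin{equation}
d=\Tr\big(\re r-r^\dagger r\big)\;\ge\;0
\end{equation}
is positive, and that the defect costs more repulsion than the dispersion can
gain.

First, we bound the dispersion. The function $S(\kappa)=2r(\kappa)-1$ is
holomorphic and contractive in the right half-plane. We may assume
$\|S\|<1$, by multiplying it by a constant which tends to $1$ at the end. Fix
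$\kappa>0$ and put $S_0=S(\kappa)$. The map
\begin{equation}
W\mapsto S_0+(1-S_0S_0^\dagger)^{1/2}\,W(1+S_0^\dagger W)^{-1}
(1-S_0^\dagger S_0)^{1/2}
\end{equation}
is a biholomorphic map of the open unit ball of matrices onto
itself~\cite{Har}. By the Schwarz lemma, $S(\kappa/n)$ is the image of some $W$
with $\|W\|\le(n-1)/(n+1)$, for which
$\|W(1+S_0^\dagger W)^{-1}\|\le(n-1)/2$. Since
$\Tr(1-S_0^\dagger S_0)=4d$, H\"older's inequality gives, in trace norm,
\begin{equation}
\|r(\kappa/n)-r(\kappa)\|_1\le(n-1)\,d(\kappa)\;.
\end{equation}
Hence $|\Tr M(\kappa/n)^n-\Tr M(\kappa)^n|\le n(n-1)(d_L+d_R)$, and
\begin{equation}\label{eq:step1}
\Phi\le-\re\Tr\Li_4\big(M(\kappa)\big)+\beta\,(d_L+d_R)\;,\qquad
\beta=\zeta(2)-\zeta(3)<0.443\;.
\end{equation}

Second, we bound the defects in terms of the eigenvalues of $M(\kappa)$. We
write these as $z_j^2$, $j=1,2$, with $x_j\equiv\re z_j\ge0$. As shown in the
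Appendix, $d_j\equiv x_j-|z_j|^2\ge0$. Let
$G=r_L^\dagger+r_R-2c_*$. Expanding its Hilbert-Schmidt norm, and using
$\re\Tr r=d+\|r\|_2^2$, we have
\begin{equation}
\|G\|_2^2+4c_*(d_L+d_R)=2\re\Tr M
-(4c_*-1)\big(\|r_L\|_2^2+\|r_R\|_2^2\big)+8c_*^2\;.
\end{equation}
Now $4c_*>1$, and
$\|r_L\|_2^2+\|r_R\|_2^2\ge2\|M\|_1\ge2\sum_j|z_j|^2$ by Weyl's inequality.
With $\re z_j^2=2x_j^2-|z_j|^2$, this yields
\begin{equation}\label{eq:step2}
\frac{\|G\|_2^2}{4c_*}+d_L+d_R\;\le\;
\sum_j\Big[2d_j+\frac{(x_j-c_*)^2}{c_*}\Big]\;.
\end{equation}

Third, we use the scalar inequality, also derived in the Appendix,
\begin{equation}\label{eq:step3}
-\re\Li_4(z_j^2)\;\le\;\phi_*-\frac{31}{32}\,d_j-\frac{15}8(x_j-c_*)^2\;.
\end{equation}
Combining (\ref{eq:step1}), (\ref{eq:step2}) and (\ref{eq:step3}),
\begin{equation}\label{eq:final}
\Phi\le2\phi_*-\sum_j\Big[\Big(\frac{31}{32}-2\beta\Big)d_j
+\Big(\frac{15}8-\frac\beta{c_*}\Big)(x_j-c_*)^2\Big]\;.
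\end{equation}
Both coefficients are positive, since $2\beta<0.886$ and
$\beta/c_*<4\beta<1.772$. We conclude that
\begin{equation}\label{eq:C}
\boxed{\;\max\frac{\mathcal P}{{\mathcal P}_0}
=\max\frac{\mathcal E}{{\mathcal E}_0}
=\frac{\phi_*}{\zeta(4)}\simeq0.11723\;.}
\end{equation}

The maximum is reached by C-S terms with $\theta_L=\theta_R=\pm\theta_*$, where
$\theta_*^2=4c_*/(1-c_*)$ and $\theta_*\simeq1.178$. Among local sheets, and
within the model (\ref{eq:FR}), there is no other maximizer. Indeed, by
(\ref{eq:final}) and (\ref{eq:step2}), equality requires $d_L=d_R=0$ and
$G=0$ for almost every $k$. In both cases $v$ is real, so $d=0$ means
$v=\theta\epsilon/2$, or $r=(\theta^2+2\theta\epsilon)/(4+\theta^2)$. The
antisymmetric part of $G=0$ then gives $\theta_L=\theta_R$ or
$\theta_L\theta_R=4$. The second option would imply $2c_*=1$, which is false.
Hence $\theta_L=\theta_R=\pm\theta_*$, and by continuity the sign does not
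depend on $k$.

\section{Results and discussion}\label{sec:results}

Let us first return to the model (\ref{eq:FR}). The C-S boundary conditions
were obtained in~\cite{FR} from $f_e=-1/\kappa$. A massless Dirac field
induces a kernel with the same form, but with a positive coefficient. Our
results show that this sign is decisive. The negative kernel allows for
$\frac78{\mathcal P}_0$, whereas no choice of $f_e\ge0$ and $f_o$ reaches
$0.11753\,{\mathcal P}_0$.

If only $f_e\ge0$ is required, the first inequality in (\ref{eq:Bhom}) is
optimal. For $f_e=0$ and equal kernels $f_o$, each polarization contributes to
$F$ the amount
\begin{equation}\label{eq:FCS}
\frac{2\kappa u^2c\,[1-(2-u^2)c]}{1+2u^2c-u^2(4-u^2)c^2}\;,\qquad
c=\frac{f_o^2}{4+f_o^2}\;.
\end{equation}
This equals $\kappa(1-w)/2$ when $c=(1+w)^{-2}$. By (\ref{eq:C}), the
corresponding $f_o(\kappa)$ cannot belong to a causal sheet.

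The assumption of zero width cannot be removed from (\ref{eq:C}). Start from
the optimal pair, and add a weak C-S sheet, with coefficient $\theta'$, at a
distance $\ell$ behind $L$. To first order, this changes $r_L$ by
$(1-r_L)^2\,\theta'\epsilon\,e^{-2\kappa\ell}/2$, which amounts to
$\theta_L\to\theta_*+\theta'e^{-2\kappa\ell}$. The change in the pressure is
then proportional to
$\theta'\int d\kappa\,\kappa^2e^{-2\kappa\ell}g(\kappa)$, where $g$ is the
derivative of (\ref{eq:FCS}) with respect to $c$, at $c_*$. At large $\kappa$
one has $g\simeq2\kappa u^2(1-4c_*)\neq0$, so this Laplace transform is nonzero
for some $\ell>0$. A suitable sign of $\theta'$ therefore increases the
repulsion. Multilayers do improve on the single sheet but, by
(\ref{eq:Bhom}), never by as much as $0.3\%$.

For a Chern insulator with Chern number $C$, one has $\theta=2\alpha C$, where
$\alpha$ is the fine structure constant. The optimum corresponds to
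$|C|\simeq81$. For the much weaker Hall response of most materials, a
complementary bound is useful. Suppose that $\|\im V_{L,R}\|\le\nu_{L,R}$ at
all frequencies. The same is then true of $\im r_{L,R}$, because
$\im t=(1+V^\dagger)^{-1}(\im V)(1+V)^{-1}$. For
$K=U^{1/2}r_LUr_RU^{1/2}$, condition (\ref{eq:disc}) gives
\begin{equation}
\|K\|_2^2\le\Tr\big(r_L^\dagger r_L\,U\,r_Rr_R^\dagger\,U\big)\le
\Tr\big[(\re r_L)\,U\,(\re r_R)\,U\big]\;.
\end{equation}
Applying $\log y\le y-1$ to the eigenvalues of $(1-K)^\dagger(1-K)$, we obtain
\begin{align}
\log|\det(1-K)|&\le-\re\Tr K+\tfrac12\|K\|_2^2\nonumber\\
&\le\Tr\big[(\im r_L)\,U\,(\im r_R)\,U\big]\le\nu_L\nu_R\Tr U^2\;.
\end{align}
Thus a positive energy requires both mirrors to be non-reciprocal, whatever
their shapes. Across a plane gap,
${\mathcal E}\le\nu_L\nu_R/(8\pi^2a^3)$. For a sheet,
$\|\im v\|=|\sigma_{xy}-\sigma_{yx}|/4$. Whenever the Hall conductivity at
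imaginary frequency does not exceed its static value, we may take
$\nu=\alpha|C|$. In that case the long-distance Hall energy
$\alpha^2|C_LC_R|/(8\pi^2a^3)$ of~\cite{TM,Gru} is an upper bound at every
distance.

Finally, the inequalities of Sects.~\ref{sec:energy} and~\ref{sec:pressure}
hold at each frequency, so they also apply to Matsubara sums, with the static
term defined as the limit $\xi\to0$. At any temperature, the free energy is at
most $1/8$ of the magnitude of its perfect-conductor value. The same is true of
the pressure between homogeneous mirrors, since $(1-w)/2\le u^2/(4w^2)$.

\section{Conclusions}\label{sec:conc}

Within linear response and in equilibrium, parity breaking can turn less than
one eighth of Casimir's pressure into repulsion, unless it is assisted by a
paramagnetic response. This limit holds for any thickness, pattern and
dispersion of the mirrors on the two sides of a plane gap. The corresponding
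limit on the energy holds for arbitrary shapes.

The pure C-S mirrors of~\cite{MP,FR} turn out to be extremal. They give the
exact maximum among causal sheets, and come within $0.3\%$ of anything that
homogeneous non-magnetic media can achieve. We have not determined the best
constant for patterned mirrors, which lies between $0.117$ and $0.1227$, nor
whether $1/8$ is the best constant in (\ref{eq:A}).

\section*{Appendix: Auxiliary estimates}

\subsection*{Eigenvalues of the round trip}
The eigenvalues of $M=r_Lr_R$ lie in a cardioid. This region is known from the
theory of averaged operators~\cite{HRY}, and we include a proof. Let
$M\psi=\lambda\psi$, with $\lambda=|\lambda|e^{i\vartheta}\ne0$ and
$|\vartheta|\le\pi$. Put $\chi=r_R\psi$ and
$\omega=\langle\psi|\chi\rangle=|\omega|e^{i\varphi}$. Condition
(\ref{eq:disc}) gives $\re\omega\ge\|\chi\|^2>0$ and
$\re(\lambda\omega^*)\ge|\lambda|^2\|\psi\|^2$. Multiplying them, and using
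$|\omega|\le\|\psi\|\|\chi\|$,
\begin{equation}
|\lambda|\le\cos\varphi\,\cos(\vartheta-\varphi)\le\cos^2(\vartheta/2)\;.
\end{equation}
For $z=|\lambda|^{1/2}e^{i\vartheta/2}$, this is $|z|^2\le\re z$.

\subsection*{The function $\phi$}
Let $dm=\frac12\log^2s\,ds$ on $[0,1]$, so that $\int s^{n-1}dm=n^{-3}$. With
$x=\re z$ and $\rho=|z|^2$,
\begin{equation}\label{eq:rep}
-\re\Li_4(z^2)=\int\frac{dm}{2s}\,\log\big[(1+s\rho)^2-4sx^2\big]\;.
\end{equation}
In particular, $\phi(c)=\int\frac{dm}{2s}\log\Delta(s,c)$, where
\begin{equation}
\Delta(s,c)=1+2sc-s(4-s)c^2\;\le\;\frac4{4-s}\;.
\end{equation}
Differentiating,
\begin{equation}
\phi'(c)=\int dm\,\frac{1-(4-s)c}{\Delta}\;,\qquad
\phi''(c)\le-\int dm\,\frac{4-s}\Delta\le-\int dm\,(4-2s)=-\frac{15}4\;.
\end{equation}
Thus $\phi'(1/4)>0>\phi'(1/3)$, the maximum is unique, and
$\phi(x)\le\phi_*-\frac{15}8(x-c_*)^2$ on $[0,1]$.

For $x^2\le\rho\le x$, the argument of the logarithm in (\ref{eq:rep}) is at
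most $\Delta(s,\rho)$. The derivative of (\ref{eq:rep}) with respect to $\rho$,
at fixed $x$, is therefore at least $\int dm\,(1-s/4)=31/32$. Integrating from
$\rho=|z|^2$ to $\rho=x$ proves (\ref{eq:step3}).

At $c=1/4$ we have the rapidly convergent series
\begin{align}
\phi(\tfrac14)&=-\sum_{n\ge1}\frac{\cos(2\pi n/3)}{4^nn^4}\simeq0.126768\;,
\nonumber\\
\phi'(\tfrac14)&=\frac1{4\cdot2^3}-\frac1{4^2\cdot3^3}+\frac1{4^4\cdot5^3}
-\frac1{4^5\cdot6^3}+\dots\simeq0.028962\;.
\end{align}
Concavity gives
$\phi(\frac14)\le\phi_*\le\phi(\frac14)+\frac2{15}\phi'(\frac14)^2$, and hence
$0.11712<\phi_*/\zeta(4)<0.11724$. One Newton step, with
$\phi''\simeq-3.76$, gives $c_*\simeq0.2577$ and the value quoted in
(\ref{eq:C}). This agrees with the position of the maximum found in~\cite{MP},
$\theta/2\approx0.6$.

\subsection*{The integrals in the pressure bounds}
We set $a=1$, so that $2\pi^2{\mathcal P}_0=\pi^4/120$. Write
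$1-\sqrt{1-y}=\sum_{n\ge1}a_ny^n$, with the decreasing coefficients
$a_n=\frac12,\frac18,\frac1{16},\frac5{128},\frac7{256},\frac{21}{1024},
\frac{33}{2048},\dots$ The integral in (\ref{eq:Bhom}), divided by
${\mathcal P}_0$, is
\begin{equation}
\frac1{4\zeta(4)}\sum_{n\ge1}\frac{a_n}{n^4}\;<\;
\frac{0.508797+0.000020}{4\zeta(4)}\;<\;0.11753\;.
\end{equation}
Here we have added six terms, and bounded the rest by
$a_7\sum_{n\ge7}n^{-4}$.

It remains to estimate the contribution of $\delta$, which is supported on
$\kappa<1$. With $y=1-\kappa$,
\begin{align}
\hat q-q&=e^{-1}\sum_{n\ge2}\frac{n-1}{n!}\,y^n\le\frac{y^2+y^3}{2e}\;,
\nonumber\\
b&=\frac{e^{-\kappa/2}}{\sqrt{2\sinh\kappa}}\le
\frac{1-\kappa/2+\kappa^2/8}{\sqrt{2\kappa}}\;.
\end{align}
Consequently,
\begin{align}
\int_0^1d\kappa\,\kappa^2\delta&\le\frac1{4\sqrt2\,e}\int_0^1d\kappa\,
\kappa^{3/2}(1-\kappa)^2\Big(2-2\kappa+\frac34\kappa^2-\frac18\kappa^3\Big)
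\nonumber\\
&=\frac1{4\sqrt2\,e}\,\frac{16}{315}
\Big(2-\frac{10}{11}+\frac{105}{572}-\frac{21}{1144}\Big)\;<\;0.00415\;.
\end{align}
Dividing by $\pi^4/120$, we see that $\delta$ adds less than
$0.00512\,{\mathcal P}_0$, which proves the last inequality in (\ref{eq:B}).

\end{document}
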